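\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the dimension estimate for two-sided points]
{A short proof of the dimension estimate for two-sided points of planar Sobolev extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46E35, 28A78.}

\begin{abstract}
We give a short and elementary proof of Takanen's upper bound for the Hausdorff dimension of the two-sided boundary points of a bounded simply connected planar $W^{1,p}$-extension domain, $1<p<2$. The proof consists of a parity argument and an inequality for Hausdorff content. It yields the stronger bound $2-p-(p-1)/C$, where $C$ is the constant in the curve condition that characterizes these domains.
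\end{abstract}

\maketitle

\section{Introduction}

This note concerns the extent to which the boundary of a planar Sobolev extension domain can touch itself. A domain $\Omega\subset\R^n$ is called a $W^{1,p}$-extension domain if every $u\in W^{1,p}(\Omega)$ is the restriction of a function in $W^{1,p}(\R^n)$ whose norm is at most a fixed multiple of the norm of $u$.

For bounded simply connected domains in the plane, this property can be read off from the geometry. For $p=2$ the extension domains are the quasidisks, see \cite{Jones} and the references there. For $p>2$ they were described by Shvartsman \cite{Shvartsman} in terms of curves inside the domain. For $1<p<2$, Koskela, Rajala and Zhang \cite[Theorem 1.1]{KRZ} proved that a bounded simply connected domain $\Omega\subset\R^2$ is a $W^{1,p}$-extension domain exactly when there is a constant $C$ such that any two points $z_1,z_2\in\R^2\setminus\Omega$ are joined by a rectifiable curve $\gamma\subset\R^2\setminus\Omega$ with
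\begin{equation}\label{eq:curve}
\int_\gamma \dist(z,\partial\Omega)^{1-p}\,{\rm d}s(z)\le C|z_1-z_2|^{2-p}.
\end{equation}
We need this result only to give a meaning to the constant $C$ in Theorem \ref{thm:main}.

The constant $C$ controls the size of the boundary: Lu\v{c}i\'c, Rajala and Takanen \cite{LRT} showed that $\dim_{\mathcal H}(\partial\Omega)\le 2-M/C$ with an absolute constant $M>0$. We will estimate the Hausdorff dimension $\dim_{\mathcal H}$ by means of the \emph{Hausdorff content}
\[
\mathcal H^\alpha_\infty(A)=\inf\Big\{\sum_i\diam(A_i)^\alpha : A\subset\bigcup_{i=1}^\infty A_i\Big\},\qquad \alpha>0.
\]
The content is countably subadditive and finite on bounded sets, and $\mathcal H^\alpha_\infty(A)=0$ implies $\dim_{\mathcal H}(A)\le\alpha$, see \cite[Chapter 4]{Mattila}.

The points where the boundary touches itself were defined in \cite{Takanen} as follows.

\begin{definition}[Two-sided points]\label{def:twosided}
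A boundary point $x$ of a domain $\Omega$ is \emph{two-sided} if, for some $R>0$ and all $0<r<R$, one can choose two distinct components $\Omega^1_r$ and $\Omega^2_r$ of $\Omega\cap B(x,r)$ in such a way that $\Omega^i_\rho\subset\Omega^i_r$ whenever $0<\rho<r<R$ and $i=1,2$.
\end{definition}

We write $\mathcal T$ for the set of two-sided points. Since $\Omega^i_r$ meets every ball centered at $x$, its closure contains $x$. We prove the following.

\begin{theorem}\label{thm:main}
Let $1<p<2$, and let $\Omega\subset\R^2$ be a bounded simply connected $W^{1,p}$-extension domain, with constant $C$ in \eqref{eq:curve}. Then
\begin{equation}\label{eq:main}
\dim_{\mathcal H}(\mathcal T)\le 2-p-\frac{p-1}{C}
<2-p+\log_2\left(1-\frac{2^{p-1}-1}{2^{5-2p}C}\right).
\end{equation}
\end{theorem}

The bound by the last expression in \eqref{eq:main} is Takanen's theorem \cite[Theorem 1.2]{Takanen}. The examples in \cite[Section 4]{Takanen} show that the gap below $2-p$ cannot be of larger order than $1/C$. For general extension domains in $\R^n$, Garc\'ia-Bravo, Rajala and Takanen \cite{GRT} later bounded $\dim_{\mathcal H}(\mathcal T)$ in terms of the norm of the extension operator. Their argument relies on measure density and a modified Sobolev--Poincar\'e inequality, and it does not give the dependence on $C$.

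We keep the general plan of \cite{Takanen}, which in turn draws on \cite{KRZ}: the two-sided points are placed on countably many curves by closing up those curves with crosscuts of $\Omega$, and the integral in \eqref{eq:curve} is then bounded from below by Cavalieri's principle. Both steps become simpler. In \cite{Takanen} the first step goes through the John property, the boundary behavior of the Riemann map and the Jordan curve theorem. In Section \ref{sec:separation} we instead count how many times a path crosses a circle. The second step in \cite{Takanen} uses separated nets at all scales, an iterated covering lemma, and a version of \eqref{eq:curve} for pieces of a curve. In Section \ref{sec:upper} we instead cover $\mathcal T$ by countably many sets $S$ satisfying $\mathcal H^\alpha_\infty(S)\le\theta\,\mathcal H^\alpha_\infty(S)$ with $\theta<1$.

\section{A separation property of two-sided points}\label{sec:separation}

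In this section we show that curves in the complement of $\Omega$ are forced to pass through the two-sided points. A curve is a continuous map of a compact interval. It need not be injective, and we use the same symbol for its image. For $a,b\in\partial\Omega$ define the closed set
\[
S(a,b)=\{x\in\partial\Omega : \text{every curve in $\R^2\setminus\Omega$ from $a$ to $b$ contains $x$}\}.
\]
Such sets of separating points are classical in the theory of continua, see for instance \cite{Whyburn}.

\begin{lemma}\label{lma:cover}
For every domain $\Omega\subset\R^2$, the set $\mathcal T$ is covered by countably many sets $S(a,b)$.
\end{lemma}

\begin{proof}
Consider the open disks $B$ with rational center and radius. The sets $\Omega\cap\partial B$ have countably many components in all. Each component is either a full circle or an open arc with endpoints $a,b\in\partial\Omega$, possibly equal. We show that the corresponding sets $S(a,b)$ cover $\mathcal T$.

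Let $x\in\mathcal T$ and fix $r\in(0,R)$, with the notation of Definition \ref{def:twosided}. Choose one of the disks $B$ and a radius $\rho>0$ so that $B(x,\rho)\subset B$ and $\overline B\subset B(x,r)$. Join a point $u_1\in\Omega^1_\rho$ to a point $u_2\in\Omega^2_\rho$ by a polygonal path $\sigma\subset\Omega$. After a small perturbation, no vertex of $\sigma$ lies on $\partial B$ and no edge is tangent to $\partial B$.

The path $\sigma$ starts in $\Omega^1_r\cap B$ and ends outside this set. Since $\Omega^1_r$ is open and closed in $\Omega\cap B(x,r)$, the path enters or leaves $\Omega^1_r\cap B$ exactly when it crosses $\Omega^1_r\cap\partial B$. The number of these crossings is therefore odd. As $\Omega^1_r\cap\partial B$ is a union of components of $\Omega\cap\partial B$, one such component $I$ is crossed an odd number of times. It is not the full circle, because both $u_1$ and $u_2$ lie in $B$. Let $a$ and $b$ be its endpoints.

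Let $\gamma\subset\R^2\setminus\Omega$ be any curve from $a$ to $b$, and let $\Gamma$ be the closed curve that follows $\gamma$ and returns along $I$. Within $\Omega$ the curve $\Gamma$ is just the circular arc $I$, traversed once. Thus, as a point moves along $\sigma$, the winding number of $\Gamma$ about it changes by $\pm1$ at each crossing of $I$ and is constant in between. The winding numbers about $u_1$ and $u_2$ consequently have different parity. It follows that $\Gamma$ meets the connected set
\[
\Omega^1_\rho\cup\{x\}\cup\Omega^2_\rho,
\]
which contains both points. This set lies in $B$, so it misses $I$ and must meet $\gamma$. Its only point outside $\Omega$ is $x$. Hence $x\in\gamma$, and so $x\in S(a,b)$.
\end{proof}

\section{Upper bound for the dimension via Hausdorff content}\label{sec:upper}

In this section we prove Theorem \ref{thm:main}, and $\Omega$, $p$ and $C$ are as in its statement. Lemma \ref{lma:local} places each compact subset of $S(a,b)$ on a curve whose integral is controlled by the diameter of that subset. Lemma \ref{lma:content} bounds the same integral from below in terms of the content of the subset.

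\begin{lemma}\label{lma:local}
Let $a,b\in\partial\Omega$, and let $E\subset S(a,b)$ be a compact set with at least two points. Then $E\subset S(z_1,z_2)$ for some distinct $z_1,z_2\in E$.
\end{lemma}

\begin{proof}
By the curve condition there is a curve $\eta\subset\R^2\setminus\Omega$ from $a$ to $b$, and it contains $E$. Let $z_1$ and $z_2$ be the points of its first and last visits to $E$. Replace the part of $\eta$ between these visits by an arbitrary curve $\gamma\subset\R^2\setminus\Omega$ from $z_1$ to $z_2$. The new curve still joins $a$ to $b$, so it contains $E$. The retained parts of $\eta$ meet $E$ only at $z_1$ and $z_2$, whence $E\subset\gamma$. Finally, $z_1\ne z_2$, since otherwise $\gamma$ could be taken constant.
\end{proof}

The next lemma is a form of the familiar principle that integrability of a negative power of $\dist(\cdot,E)$ forces $E$ to be small. Compare the Aikawa condition in \cite{Lehrback} and the proof of \cite[Theorem 1.2]{Takanen}.

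\begin{lemma}\label{lma:content}
Let $0<\alpha<2-p$, let $\gamma$ be a curve of length $\ell\in(0,\infty)$, and let $\emptyset\ne E\subset\gamma$. Then
\[
\int_\gamma\dist(z,E)^{1-p}\,{\rm d}s(z)\ge\frac{p-1}{2-p-\alpha}\,\ell^{2-p-\alpha}\,\mathcal H^\alpha_\infty(E).
\]
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by arc length, write $|\cdot|$ for Lebesgue measure on $[0,\ell]$, and set
\[
\delta(t)=\dist(\gamma(t),E),\qquad L_r=\{t\in[0,\ell]:\delta(t)\le r\}.
\]
Let $0<r\le\ell$. Since $\delta$ is $1$-Lipschitz, every component $J$ of $L_r$ that contains a zero of $\delta$ has length $|J|\ge r$. The images $\gamma(J)$ of these components cover $E$, and $\diam\gamma(J)\le|J|$. As $\alpha<1$, we get
\[
\mathcal H^\alpha_\infty(E)\le\sum_J|J|^\alpha\le r^{\alpha-1}|L_r|.
\]
Cavalieri's principle now gives
\[
\int_0^\ell\delta(t)^{1-p}\,{\rm d}t=(p-1)\int_0^\infty|L_r|\,r^{-p}\,{\rm d}r
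\ge(p-1)\,\mathcal H^\alpha_\infty(E)\int_0^\ell r^{1-p-\alpha}\,{\rm d}r,
\]
which is the claim.
\end{proof}

We conclude in the same way as in the standard proof of the lower bound for upper densities of Hausdorff measures, see \cite[Theorem 6.2]{Mattila}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A unit speed curve $\gamma$ starting on $\partial\Omega$ satisfies $\dist(\gamma(t),\partial\Omega)\le t$. Applying \eqref{eq:curve} to two distinct boundary points therefore gives $C\ge1/(2-p)$. In particular, $C>1$ and $2-p-(p-1)/C>0$. Fix $\alpha$ with
\[
2-p-\frac{p-1}{C}<\alpha<2-p,\qquad\text{so that}\qquad \theta:=\frac{C(2-p-\alpha)}{p-1}\in(0,1).
\]

Let $a,b\in\partial\Omega$ and $S=S(a,b)$. We claim that every compact set $E\subset S$ satisfies
\begin{equation}\label{eq:density}
\mathcal H^\alpha_\infty(E)\le\theta\diam(E)^\alpha.
\end{equation}
This is clear if $E$ has at most one point. Otherwise take $z_1,z_2\in E$ from Lemma \ref{lma:local} and join them by a curve $\gamma$ as in \eqref{eq:curve}. Then $E\subset\gamma\cap\partial\Omega$, and $\gamma$ has length at least $|z_1-z_2|>0$. By Lemma \ref{lma:content} and the inequality $\dist(z,E)\ge\dist(z,\partial\Omega)$,
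\[
\frac{p-1}{2-p-\alpha}\,|z_1-z_2|^{2-p-\alpha}\,\mathcal H^\alpha_\infty(E)
\le\int_\gamma\dist(z,\partial\Omega)^{1-p}\,{\rm d}s(z)\le C|z_1-z_2|^{2-p}.
\]
Thus $\mathcal H^\alpha_\infty(E)\le\theta|z_1-z_2|^\alpha$, which gives \eqref{eq:density}.

For any countable cover $\{A_i\}$ of the compact set $S$, we obtain from \eqref{eq:density} that
\[
\mathcal H^\alpha_\infty(S)\le\sum_i\mathcal H^\alpha_\infty(S\cap\overline{A_i})\le\theta\sum_i\diam(A_i)^\alpha.
\]
Taking the infimum yields $\mathcal H^\alpha_\infty(S)\le\theta\,\mathcal H^\alpha_\infty(S)<\infty$, and so $\mathcal H^\alpha_\infty(S)=0$. By Lemma \ref{lma:cover} we have $\mathcal H^\alpha_\infty(\mathcal T)=0$, whence $\dim_{\mathcal H}(\mathcal T)\le\alpha$. Letting $\alpha$ decrease to $2-p-(p-1)/C$ proves the first inequality in \eqref{eq:main}.

For the second inequality, note that $2^{p-1}-1\le p-1$ by convexity and that $2^{5-2p}>2$. Hence
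\[
0<q:=\frac{2^{p-1}-1}{2^{5-2p}C}<\frac{p-1}{2C}<\frac12.
\]
The concave function $t\mapsto\log_2(1-t)$ agrees with $-2t$ at $t=0$ and at $t=1/2$. Therefore $\log_2(1-q)\ge-2q>-(p-1)/C$.
\end{proof}

Simple connectivity and the extension property entered only through \eqref{eq:curve}. The estimate \eqref{eq:main} thus holds for every bounded planar domain that satisfies the curve condition for pairs of boundary points.

\end{document}
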